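\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\uH}{\mathrm{H}}
\newcommand{\UT}{\mathrm{UT}_{\uH}(r)}
\newcommand{\bc}{\beta^{\mathrm{c}}}
\newcommand{\bh}{\beta^{\mathrm{hub}}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Replica symmetry in upper tails of arbitrary irregular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Condition the Erd\H{o}s--R\'enyi graph $\G(n,p)$ to contain as many copies of a fixed graph $\uH$ as a typical $\G(n,r)$, where $0<p<r<1$. Does it then look like $\G(n,r)$? Lubetzky and Zhao answered this for regular $\uH$ and left the irregular case open. For every connected $\uH$, with no restriction on its degrees, we show that the answer is decided by an explicit inequality in one real variable, for all $r$ outside an intermediate window. This gives the entire phase diagram for $p\leq\Delta^{-C}$, where $\Delta$ is the maximum degree and $C$ is an absolute constant, and the exact location of the first transition for all $p\leq 1/35$. For a class containing all stars and all complete bipartite graphs we locate the first transition for every $p$, and obtain the critical edge density above which symmetry is never broken. The window cannot be removed: we prove that the criterion fails for stars with at least sixteen arms, and that the phase diagram is not in general a function of the degree sequence.
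\end{abstract}
\maketitle

\section{Introduction and main results}
The cheapest way to make a sum of i.i.d.\ bounded random variables large is to tilt all of them by the same amount. For nonlinear functions a small part of the variables may instead carry the excess, and subgraph counts in the Erd\H{o}s--R\'enyi graph $\G(n,p)$ are the standard example. In the sparse setting this localization was established for regular graphs in \cite{BGLZ,HMS,BB}. For a connected irregular graph $\uH$ of maximum degree $\Delta$ and $n^{-1/\Delta}\ll p\ll1$, Basak and Karmakar \cite{BK} proved that exceeding the mean by a fixed factor $1+\delta$ forces a \emph{hub}, that is, a small set of vertices of almost full degree. Cohen Antonir, Harel, Mousset, and Samotij \cite{CAHMS} have since obtained the logarithmic asymptotics in a range of $p$ below $n^{-1/\Delta}$.

These results describe the interior of the localized phase. Here we ask where that phase begins: for which parameters is the uniform tilt optimal? The question goes back to Chatterjee and Varadhan \cite{CV}, and is posed for fixed $p$ and a deviation of arbitrary size. Write $1+\delta=(r/p)^{e_\uH}$ with $0<p<r<1$, and set
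\[
\UT\coloneqq\{t(\uH,\G(n,p))\geq r^{e_\uH}\},\qquad
I_p(s)\coloneqq s\log\frac sp+(1-s)\log\frac{1-s}{1-p},
\]
where $t(\uH,\cdot)$ is the homomorphism density (see Section \ref{sec:notation} for notation). By \cite{CV}, in the form given in \cite[Theorem 2.7]{LZ},
\begin{equation}\label{eq:CV}
\lim_{n\to\infty}\frac{-\log\P(\UT)}{\binom n2}=\min\Big\{\int I_p(W):\ W\text{ a graphon},\ t(\uH,W)\geq r^{e_\uH}\Big\}.
\end{equation}
The minimizers form a compact set in the cut metric. Moreover, for each $\varepsilon>0$ there is $c>0$ such that for large $n$, conditioned on $\UT$, the graph lies within cut distance $\varepsilon$ of this set with probability at least $1-e^{-cn^2}$. The pair $(p,r)$ is called \emph{replica symmetric} if the constant graphon $r$ is a minimizer, and \emph{symmetry breaking} otherwise.

After partial results for triangles in \cite{CD,CV}, Lubetzky and Zhao \cite{LZ} proved that for $\Delta$-regular $\uH$ replica symmetry holds exactly when $(r^\Delta,I_p(r))$ lies on the convex minorant of $x\mapsto I_p(x^{1/\Delta})$. The minimizers close to their phase boundary were recently identified in \cite{LIKNY}. For irregular $\uH$ the argument of \cite{LZ} gives only a sufficient condition. Finding the phase diagram in that case is among the open problems of \cite{LZ,Zhao}, and we know of no published result that locates the boundary for a connected irregular graph. In this article we treat graphs with arbitrary degrees.

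\subsection{The hub threshold}
Throughout, $\uH$ has no isolated vertices and has maximum degree $\Delta\geq2$. Let
\[
\beta(p,r)\coloneqq I_p'(r)=\log\frac{r(1-p)}{p(1-r)}>0 .
\]
The identity
\begin{equation}\label{eq:identity}
I_p(s)-I_p(r)=I_r(s)-\beta(p,r)(r-s)
\end{equation}
shows that $(p,r)$ is replica symmetric if and only if $\beta(p,r)\leq\bc_\uH(r)$, where
\begin{equation}\label{eq:bc}
\bc_\uH(r)\coloneqq\inf\left\{\frac{\int I_r(W)}{r-\int W}:\ t(\uH,W)\geq r^{e_\uH},\ \int W<r\right\}.
\end{equation}
It also shows that the constant is the only minimizer when $\beta(p,r)<\bc_\uH(r)$. Thus the problem is to compute $\bc_\uH$. Writing $d_v$ for the degree of a vertex $v$, define
\[
F_\uH(u)\coloneqq\frac1{2e_\uH}\sum_{v\in V(\uH)}(u^{d_v}-1),\qquad \Psi_\uH(u)\coloneqq F_\uH(u)-(u-1),\qquad u\geq0 .
\]
Note that $\Psi_\uH(u)>0$ for $u\neq1$. We set
\begin{equation}\label{eq:bh}
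\bh_\uH(r)\coloneqq\inf_{s\in[0,1]\setminus\{r\}}\frac{I_r(s)}{r\Psi_\uH(s/r)}\in(0,\infty),\qquad
p_\uH(r)\coloneqq\frac{r}{r+(1-r)\exp(\bh_\uH(r))}.
\end{equation}
The inequalities $p\geq p_\uH(r)$ and $\beta(p,r)\leq\bh_\uH(r)$ are both equivalent to the \emph{hub condition}
\begin{equation}\label{eq:hub}
I_p(s)\geq I_p(r)+rI_p'(r)\,F_\uH(s/r)\qquad\text{for all }s\in[0,1].
\end{equation}
It says that, to first order, nothing is gained by joining a small set of vertices to all others with density $s$, and it is necessary for replica symmetry (Lemma \ref{lem:necessary}). For regular graphs it is the condition of \cite{LZ}. The ratio in \eqref{eq:bh} is not new. Up to normalization, Kenyon, Radin, Ren, and Sadun \cite{KRRS} used it to describe entropy maximizers with a given edge density and a sufficiently small excess of copies of $\uH$. Their result is perturbative, whereas \eqref{eq:bc} requires a comparison with all graphons.

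\subsection{Arbitrary connected graphs}
Let $\bar a$ be the average of $\max\{d_u,d_v\}$ over the edges $uv$ of $\uH$. If $\uH$ is connected then $\bar a\geq2$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every connected graph $\uH$,
\[
\bc_\uH(r)=\bh_\uH(r)\qquad\text{whenever}\quad r\leq\exp(-5/\bar a)\quad\text{or}\quad r\geq1-\Delta^{-C}.
\]
Moreover, $\frac12\bh_\uH(r)\leq\bc_\uH(r)\leq\bh_\uH(r)$ for every $r\in(0,1)$.
\end{theorem}

The values of $r$ not covered by the equality form an interval of length less than $5/\bar a$. For small $p$ that interval lies inside the symmetry breaking phase, and we get a complete answer.

\begin{theorem}\label{thm:diagram}
There is an absolute constant $C'$ such that the following hold for every connected graph $\uH$, every $p\leq\Delta^{-C'}$, and every $r\in(p,1)$.
\begin{itemize}
\item[(a)] If $p\geq p_\uH(r)$, then the limit in \eqref{eq:CV} equals $I_p(r)$. If $p>p_\uH(r)$, then for every $\varepsilon>0$ there is $c>0$ such that for all large $n$
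\[
\P\left(\delta_\square(\G(n,p),r)\leq\varepsilon\ \big|\ \UT\right)\geq1-e^{-cn^2}.
\]
\item[(b)] If $p<p_\uH(r)$, then the limit in \eqref{eq:CV} is smaller than $I_p(r)$, and there are $\varepsilon,c>0$ such that for all large $n$
\[
\P\Big(\inf_{s\in[0,1]}\delta_\square(\G(n,p),s)>\varepsilon\ \Big|\ \UT\Big)\geq1-e^{-cn^2}.
\]
\end{itemize}
\end{theorem}

Let $r_-(p)$ and $r_+(p)$ be the infimum and the supremum of those $r\in(p,1)$ for which $(p,r)$ is symmetry breaking. Let $r_-^{\mathrm{hub}}(p)\coloneqq\inf\{r\in(p,1):p<p_\uH(r)\}$. In these definitions $\inf\emptyset=1$.

\begin{corollary}\label{cor:first}
Let $\uH$ be connected, with $n_\Delta$ vertices of degree $\Delta$.
\begin{itemize}
\item[(a)] If $(1-p)/p\geq3(e^{5/\bar a}-1)$, and in particular if $p\leq1/35$, then $r_-(p)=r_-^{\mathrm{hub}}(p)$.
\item[(b)] As $p\downarrow0$,
\[
\left(\frac{r_-(p)}{p}\right)^{e_\uH}-1=\left(\frac{2e_\uH^2}{n_\Delta}+o(1)\right)p^{\Delta-1}\log(1/p),\qquad
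1-r_+(p)=p^{2e_\uH/v_\uH-1+o(1)}.
\]
\end{itemize}
\end{corollary}

The first formula in (b) gives the relative excess $\delta$ at which localization sets in. It depends on the vertices of maximum degree, as does the rate function in \cite{BK}. The second shows that the return to symmetry is governed by the average degree.

\subsection{The first transition at every density}
For the next class of graphs no assumption on $p$ is needed.

\begin{theorem}\label{thm:onset}
Suppose that every edge of $\uH$ has an endpoint of minimum degree. Then $r_-(p)=r_-^{\mathrm{hub}}(p)$ for every $p\in(0,1)$. Consequently, $(p,r)$ is replica symmetric for all $r\in(p,1)$ if and only if
\[
p\geq p_0(\uH)\coloneqq\sup_{r\in(0,1)}p_\uH(r).
\]
\end{theorem}

The class contains the stars and the complete bipartite graphs, which are the two families singled out in \cite{BK}. It also contains every graph obtained by subdividing all edges of a graph of minimum degree at least two. So neither the number of distinct degrees nor their ratio is bounded.

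As an example take $\uH=K_{1,2}$, for which $\Psi_\uH(u)=(u-1)^2/4$. Since $\inf_s I_r(s)/(s-r)^2=\log(1/r-1)/(1-2r)$ (see \cite{Hoeffding}), we get
\[
p_{K_{1,2}}(r)=\Big[1+(1/r-1)^{(1+2r)/(1-2r)}\Big]^{-1},\qquad p_0(K_{1,2})\approx0.038,
\]
with the value at $r=1/2$ defined by continuity. The sufficient condition from \cite{LZ} excludes symmetry breaking only for $p\geq(1+e^2)^{-1}\approx0.119$.

\subsection{The intermediate regime}
One might now expect $\bc_\uH=\bh_\uH$ always, as in the regular case. This is false.

\begin{theorem}\label{thm:stars}
Let $\Delta\geq16$ and $r=1-1/\Delta$. Then $\bc_{K_{1,\Delta}}(r)<\bh_{K_{1,\Delta}}(r)$. Furthermore, there are (disconnected) graphs $\uH_1$ and $\uH_2$ with the same degree sequence such that $\bc_{\uH_1}(r)\neq\bc_{\uH_2}(r)$.
\end{theorem}

Since $\bar a=\Delta$ for a star, neither of the constants $5$ and $C$ in Theorem \ref{thm:main} can be replaced by $1$. Theorems \ref{thm:onset} and \ref{thm:stars} also reveal an asymmetry that is absent for regular graphs. For a large star the hub condition always tells when symmetry is first lost, but it does not always tell when symmetry is regained.

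\begin{remark}
We do not compute $\bc_\uH(r)$ for all $\uH$ and all $r$. By Theorem \ref{thm:stars} such a formula would have to use more than the degrees. We also do not know whether the hypothesis on $\uH$ in Theorem \ref{thm:onset} is needed.
\end{remark}

The proofs start from a version of the generalized H\"older inequality in which each edge of $\uH$ contributes a mixed norm determined by the degrees of both of its endpoints. For an irregular graph this bound is exact to first order on a small hub, while the bound by the $L^\Delta$ norm is not. For Theorem \ref{thm:main} we estimate the mixed norms so that all losses occur at values of $W$ where \eqref{eq:hub} has room to spare. For Theorem \ref{thm:onset} we optimize the vertex weights of a competitor and then remove weight from a vertex of largest degree.

\subsection{Notational conventions}\label{sec:notation}
We write $v_\uH$ and $e_\uH$ for the numbers of vertices and edges of $\uH$. A \emph{kernel} is a bounded symmetric measurable function $U:[0,1]^2\to[0,\infty)$, and a \emph{graphon} is a kernel bounded by $1$. Integrals without a domain are over $[0,1]$ or a power of it, and $|A|$ is the Lebesgue measure of $A$. We put $t(\uH,U)=\int\prod_{uv\in E(\uH)}U(x_u,x_v)$. A finite graph is identified with its step graphon, and $\delta_\square(W,s)=\sup_{A,B}|\int_{A\times B}(W-s)|$.

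For an edge $e$ of $\uH$, $a_e\geq b_e$ are the degrees of its endpoints, and $\av{\cdot}$ denotes the average over $e$. Thus $\bar a=\av{a_e}$. For real $d\geq1$ and $u\geq0$ let
\[
f_d(u)\coloneqq\frac{u^d-1}{d}\geq\log u,\qquad \psi_d(u)\coloneqq f_d(u)-(u-1)=\int_1^u(\tau^{d-1}-1)\,d\tau\geq0 .
\]
Then $2F_\uH=\av{f_{a_e}+f_{b_e}}$ and $2\Psi_\uH=\av{\psi_{a_e}+\psi_{b_e}}$. Finally, for a kernel $U$ we set
\[
R_d(x)\coloneqq\|U(x,\cdot)\|_d,\qquad N_{a,b}(U)\coloneqq\|R_b\|_a .
\]

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:diagram}}
We begin with two lemmas that hold for all $\uH$, connected or not.

\begin{lemma}\label{lem:necessary}
For all $r\in(0,1)$ we have $\bc_\uH(r)\leq\bh_\uH(r)$.
\end{lemma}
\begin{proof}
Fix $s\neq r$ and $\gamma$ with $2(s/r-1)<\gamma<2F_\uH(s/r)$. Let $W_\varepsilon(x,y)=s$ if $\min\{x,y\}<\varepsilon$, and $W_\varepsilon(x,y)=r(1-\gamma\varepsilon)$ otherwise. Up to errors $O(\varepsilon^2)$,
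\[
\frac{t(\uH,W_\varepsilon)}{r^{e_\uH}}=1+\varepsilon e_\uH\big(2F_\uH(s/r)-\gamma\big),\qquad
\int I_r(W_\varepsilon)=2\varepsilon I_r(s),\qquad
r-\int W_\varepsilon=\varepsilon\big(\gamma r-2(s-r)\big).
\]
So $W_\varepsilon$ is admissible in \eqref{eq:bc} for small $\varepsilon$. Let $\varepsilon\downarrow0$ and then $\gamma\uparrow2F_\uH(s/r)$.
\end{proof}

The next bound comes from running the usual proof of Finner's inequality \cite{Finner} with a different exponent at each vertex. For triangle-free $\uH$ a stronger inequality is proved in \cite{SSSZ}.

\begin{lemma}\label{lem:holder}
Every kernel $U$ satisfies $t(\uH,U)\leq\prod_{e\in E(\uH)}N_{a_e,b_e}(U)$.
\end{lemma}
\begin{proof}
Integrate out the variables $x_v$ one at a time, in nondecreasing order of $d_v$. We maintain an upper bound whose integrand has one factor for each edge. For an edge $uw$, with $u$ earlier than $w$, this factor is $U(x_u,x_w)$ until $x_u$ is integrated, then $R_{d_u}(x_w)$ until $x_w$ is integrated, and $N_{d_w,d_u}(U)$ afterwards. When $x_v$ is to be integrated, exactly $d_v$ factors involve it. H\"older's inequality replaces each of them by its $L^{d_v}(dx_v)$ norm, which is the stated update.
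\end{proof}

Let $W$ be admissible in \eqref{eq:bc} and put $U=W/r$, so that $t(\uH,U)\geq1$. Lemma \ref{lem:holder} gives
\begin{equation}\label{eq:start}
\av{\log N_{a_e,b_e}(U)}\geq0 .
\end{equation}
Since $\log N_{a,b}(U)\leq\log\|U\|_a\leq\int f_a(U)$ for $a\geq b$, it follows that
\begin{equation}\label{eq:crude}
1-\int U\leq\int\av{\psi_{a_e}(U)}.
\end{equation}
To prove $\bc_\uH\geq\bh_\uH$ we would like to have $\Psi_\uH(U)$ as the integrand on the right. The next two lemmas achieve this up to error terms. The first error is supported on $\{U<1\}$, and the second will be useful when $U$ can exceed $1$ only slightly.

\begin{lemma}\label{lem:low}
For $a\geq b\geq1$ and every kernel $U$,
\[
2\log N_{a,b}(U)\leq\int(f_a+f_b)(U)+\int_{\{U<1\}}(\psi_a-\psi_b)(U).
\]
\end{lemma}

\begin{lemma}\label{lem:high}
Let $1\leq b\leq a\leq\Delta$ be integers and $0<\eta\leq1/(2\Delta)$. Let $U$ be a kernel with $U^\Delta\leq2$, and set $B\coloneqq\{U<1-\eta\}$. Then
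\[
2\log N_{a,b}(U)\leq\int(f_a+f_b)(U)+24\Delta^3\int_{B^c}(U-1)^2+4032\,\Delta^3\eta^{-4}|B|^2 .
\]
\end{lemma}

We first deduce the theorems, and prove the two lemmas at the end of the section.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:necessary} only lower bounds on $\bc_\uH(r)$ are needed. Keep $W$ and $U$ as above, and put $K(u)\coloneqq I_r(ru)$ for $u\in[0,1/r]$. The ratio in \eqref{eq:bc} equals $\int K(U)/(r(1-\int U))$, and by definition
\begin{equation}\label{eq:PsiK}
\Psi_\uH(u)\leq\frac{K(u)}{r\bh_\uH(r)} .
\end{equation}
As $\av{\psi_{a_e}}\leq2\Psi_\uH$, the bound $\bc_\uH\geq\bh_\uH/2$ follows from \eqref{eq:crude} and \eqref{eq:PsiK}.

\medskip
\noindent\emph{The case $r\leq\exp(-5/\bar a)$.} The integral formula for $\psi_d(u)$ shows that it is concave in $d$ when $u\leq1$ and convex in $d$ when $u\geq1$. Hence \eqref{eq:start}, Lemma \ref{lem:low}, and Jensen's inequality give
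\begin{equation}\label{eq:lowsum}
1-\int U\leq\int_{\{U\geq1\}}\Psi_\uH(U)+\int_{\{U<1\}}\psi_{\bar a}(U).
\end{equation}
Both $\psi_d$ and $K$ vanish at $1$ together with their first derivatives, and
\begin{equation}\label{eq:ratio}
\psi_d''(u)/K''(u)=(d-1)u^{d-1}(1/r-u).
\end{equation}
Since $\bar a\geq2$ we have $r\leq1-1/\bar a$. So for $d=\bar a$ the right side of \eqref{eq:ratio} increases on $[0,1]$. Integrating twice we obtain $\psi_{\bar a}\leq(\bar a-1)(1-r)K/r$ on $[0,1]$. In view of \eqref{eq:PsiK} and \eqref{eq:lowsum}, it remains to show that
\begin{equation}\label{eq:bhsmall}
\bh_\uH(r)\leq\frac1{(\bar a-1)(1-r)} .
\end{equation}
Put $\ell=\log(1/r)$ and $y=\bar a\ell$, so that $y\geq5$ and $\ell\leq y/2$. Take $s=1$ in \eqref{eq:bh}. As $2\Psi_\uH(1/r)\geq\av{\psi_{a_e}(1/r)}\geq\psi_{\bar a}(1/r)$, we get $\bh_\uH(r)\leq2\ell/(r\psi_{\bar a}(1/r))$. So \eqref{eq:bhsmall} follows from $\psi_{\bar a}(e^\ell)\geq2(y-\ell)(e^\ell-1)$, which is the same as
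\begin{equation}\label{eq:calc}
\frac{e^y-1}{y}\geq\frac{e^\ell-1}{\ell}\,(2y-2\ell+1).
\end{equation}
For fixed $y$ the right side increases in $\ell\in(0,y/2]$, because its logarithmic derivative is at least $1/2-2/(y+1)>0$. At $\ell=y/2$ the inequality \eqref{eq:calc} reads $e^\ell\geq4\ell+1$, and this holds for $\ell\geq5/2$.

\medskip
\noindent\emph{The case $r\geq1-\Delta^{-C}$.} Put $\Lambda=\log(1/(1-r))\geq C\log\Delta$ and $\eta=1/(104\Delta^3)$. If the absolute constant $C$ is large enough, then
\begin{equation}\label{eq:Clarge}
r^{-\Delta}\leq2,\qquad r(1-\eta)\geq\frac12,\qquad\Lambda\geq2\log\frac e\eta,\qquad\frac{e^\Lambda}{16\Lambda}\geq10^4\Delta^5\eta^{-6}.
\end{equation}
In particular Lemma \ref{lem:high} applies to $U$. Since $N_{a_e,b_e}(U)\leq\|U\|_\Delta$, \eqref{eq:start} gives $\int U^\Delta\geq1$. Therefore
\[
\eta|B|\leq\int(1-U^\Delta)_+\leq\int(U^\Delta-1)_+\leq2\Delta\int(U-1)_+,
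\]
and $|B|^2\leq4\Delta^2\eta^{-2}\int(U-1)_+^2$. From \eqref{eq:start} and Lemma \ref{lem:high} we now get $1-\int U\leq\int\Theta(U)$, where
\[
\Theta(u)\coloneqq\Psi_\uH(u)+12\Delta^3(u-1)^2\one_{\{u\geq1-\eta\}}+8064\,\Delta^5\eta^{-6}(u-1)_+^2 .
\]
It suffices to prove that $\Theta\leq K/(r\bh_\uH(r))$ on $[0,1/r]$. For $u<1-\eta$ this is \eqref{eq:PsiK}. For the other values, note that $\Psi_\uH''\leq2\Delta$ on $[0,1/r]$. So $\Theta(u)/(u-1)^2$ is at most $13\Delta^3$ on $[1-\eta,1)$ and at most $10^4\Delta^5\eta^{-6}$ on $(1,1/r]$.

As $\uH$ is connected and $e_\uH\geq2$, we have $\Psi_\uH(0)=1-v_\uH/(2e_\uH)\geq1/4$. Taking $s=0$ in \eqref{eq:bh} gives, for every $r\in(0,1)$,
\begin{equation}\label{eq:bhzero}
r\bh_\uH(r)\leq4\log(1/(1-r)).
\end{equation}
Since $I_r''$ increases on $[1/2,1)$, Taylor's formula with integral remainder shows that $K(u)/(u-1)^2$ increases on $[1-\eta,1/r]$. Its limit at $u=1$ is $r/(2(1-r))\geq e^\Lambda/4$. At the left endpoint, with $s=r(1-\eta)$ and using $s\log(s/r)\geq-(1-s)$, we have
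\[
K(1-\eta)\geq(1-s)\Big(\log\frac{1-s}{1-r}-1\Big)\geq\eta\Big(\Lambda-\log\frac e\eta\Big)\geq\frac{\eta\Lambda}2 .
\]
Thus $K(u)/(4\Lambda(u-1)^2)$ is at least $1/(8\eta)=13\Delta^3$ on $[1-\eta,1)$ and at least $e^\Lambda/(16\Lambda)$ on $(1,1/r]$. By \eqref{eq:Clarge} and \eqref{eq:bhzero} the required bound on $\Theta$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diagram}]
Suppose $\exp(-5/\bar a)<r<1-\Delta^{-C}$. Then $r>e^{-5/2}$, so \eqref{eq:bhzero} gives $\bh_\uH(r)\leq4e^{5/2}C\log\Delta$, while $\beta(p,r)\geq\log((1-p)/p)-5/2$. For $C'$ large we get $\beta(p,r)>\bh_\uH(r)\geq\bc_\uH(r)$. For all other $r$ we have $\bc_\uH(r)=\bh_\uH(r)$. Hence $\bc_\uH(r)-\beta(p,r)$ has the same sign as $p-p_\uH(r)$ for every $r\in(p,1)$.

Part (a) now follows from the facts recalled around \eqref{eq:CV} and \eqref{eq:bc}. In case (b) no constant is a minimizer, since every feasible constant costs at least $I_p(r)$. By compactness the minimizers are at a positive cut distance from the set of constants, and (b) follows as well.
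\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:first}]
(a) Let $r_0=\exp(-5/\bar a)$. The quantity $(\bar a-1)(1-r_0)=(1-1/\bar a)\cdot\bar a(1-e^{-5/\bar a})$ increases with $\bar a$. So \eqref{eq:bhsmall} gives $\bh_\uH(r_0)\leq(1-e^{-5/2})^{-1}<\log3$. The hypothesis says that $\beta(p,r_0)\geq\log3$, so $r_0>p$ and the hub condition fails at $r_0$. On $(p,r_0]$ the hub condition is equivalent to replica symmetry, by Theorem \ref{thm:main}. For the special case note that $3(e^{5/2}-1)<34$.

(b) We claim that
\begin{equation}\label{eq:asymp}
\bh_\uH(r)\sim\frac{2e_\uH}{n_\Delta}r^{\Delta-1}\log\frac1r\quad(r\downarrow0),\qquad
\bh_\uH(r)\sim\frac{2e_\uH}{2e_\uH-v_\uH}\log\frac1{1-r}\quad(r\uparrow1).
\end{equation}
Let $r\downarrow0$ and $\ell=\log(1/r)$. Uniformly for $s\geq\ell^{-2}$ we have $I_r(s)\sim s\ell$ and $\Psi_\uH(s/r)\sim n_\Delta(s/r)^\Delta/(2e_\uH)$, so $s=1$ is asymptotically optimal in this range. For $s<\ell^{-2}$ the bound $I_r(s)\geq(s-r)^2/(2\max\{r,s\})$ gives $\Psi_\uH(s/r)/I_r(s)=O(r^{-\Delta}\ell^{-2})$, which is negligible.

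Next let $r\uparrow1$ and $\Lambda=\log(1/(1-r))$. Uniformly for $1-s\geq\Lambda^{-2}$ we have $I_r(s)\sim(1-s)\Lambda$, and by convexity $\Psi_\uH(s/r)\leq(1-s)\Psi_\uH(0)$, with equality at $s=0$. For the remaining $s$ we have $I_r(s)\geq\Lambda^2(s-r)^2/2$, so $\Psi_\uH(s/r)/I_r(s)=O(\Lambda^{-2})$. This proves \eqref{eq:asymp}.

By Theorem \ref{thm:diagram}, $r_-(p)\to0$ and $r_+(p)\to1$ as $p\downarrow0$, and for small $p$ both numbers are boundary points of $\{r:\beta(p,r)>\bh_\uH(r)\}$. Here $r_+(p)<1$, because the second constant in \eqref{eq:asymp} exceeds $1$. So $\beta(p,r_\mp(p))$ is asymptotic to the corresponding expression in \eqref{eq:asymp}. In particular $\beta(p,r_-(p))\to0$, which gives $\beta(p,r_-(p))\sim r_-(p)/p-1$. Also $\beta(p,r_+(p))\sim\log(1/p)+\log(1/(1-r_+(p)))$. Both formulas follow.
\end{proof}

It remains to prove Lemmas \ref{lem:low} and \ref{lem:high}. In both proofs we write
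\[
k=a/b,\qquad V=U^b,\qquad D(x)=\int V(x,y)\,dy=R_b(x)^b,\qquad N=N_{a,b}(U),
\]
and $G(v)=(v^k-1-k(v-1))/a$. The function $G$ is convex, has minimum $G(1)=0$, and satisfies $G(u^b)=(f_a-f_b)(u)=(\psi_a-\psi_b)(u)$.

\begin{proof}[Proof of Lemma \ref{lem:low}]
By Minkowski's integral inequality and the symmetry of $U$,
\[
N^b=\|D\|_k\leq\int\|V(\cdot,y)\|_k\,dy=\int R_a^b .
\]
Also $N^a=\int R_b^a$. Therefore
\[
2\log N\leq f_a(N)+f_b(N)\leq\int\big(f_a(R_b)+f_b(R_a)\big)=\int(f_a+f_b)(U)+\int\big(G(R_b^b)-G(R_a^b)\big).
\]
Now $R_b\leq R_a$, and $G$ is nonnegative and nondecreasing on $[1,\infty)$. So the last integrand is at most $G(\min\{D,1\})$. The function $v\mapsto G(\min\{v,1\})$ is convex, and Jensen's inequality gives $\int G(\min\{D,1\})\leq\int_{\{U<1\}}G(V)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:high}]
We have $\log N\leq f_a(N)=\int f_b(U)+\int G(D)$. So it suffices to bound $2\int G(D)-\int G(V)$ by the two error terms in the statement. We may assume $a>b$, since otherwise $G=0$.

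We record three elementary bounds. First, if $v^k\leq2$, then $G(v)\leq1$ and
\[
G(v)=\frac{k-1}{b}(v-1)^2\int_0^1(1-\tau)\big(1+\tau(v-1)\big)^{k-2}d\tau\leq\Delta(v-1)^2,
\]
because the integral is at most $1$. Second, $|V-1|\leq\min\{1,2\Delta|U-1|\}$. Third, as $(1-\eta)^\Delta\geq1/2$, on $B$ we have
\begin{equation}\label{eq:onB}
G(V)\geq\int_{1-\eta}^1\tau^{b-1}(1-\tau^{a-b})\,d\tau\geq\frac{\eta^2}4 .
\end{equation}

Let $B_x=\{y:(x,y)\in B\}$, $\kappa=\eta^2/(24\Delta)$, and $A=\{x:|B_x|>\kappa\}$. Then $|A|\leq|B|/\kappa$. By Jensen's inequality and symmetry,
\begin{equation}\label{eq:rowsA}
2\int_AG(D)\leq2\int_{A\times[0,1]}G(V)\leq\int_{(A^c\times A^c)^c}G(V)+|A|^2 .
\end{equation}
For $x\notin A$ we have $|D(x)-1|\leq\int_{B_x^c}|V(x,y)-1|\,dy+|A|+|B_x\setminus A|$, and the last term is at most $\kappa$. Hence
\[
2G(D(x))\leq24\Delta^3\int_{B_x^c}(U(x,y)-1)^2dy+6\Delta|A|^2+6\Delta\kappa|B_x\setminus A| .
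\]
By \eqref{eq:onB} the last term here is at most $\int_{A^c}G(V(x,y))\,dy$. Integrating over $x\notin A$ and adding \eqref{eq:rowsA}, we find
\[
2\int G(D)\leq\int G(V)+24\Delta^3\int_{B^c}(U-1)^2+7\Delta\kappa^{-2}|B|^2 .
\]
Since $7\Delta\kappa^{-2}=4032\,\Delta^3\eta^{-4}$, the lemma is proved.
\end{proof}

\section{Proof of Theorem \ref{thm:onset}}
In this section $b$ is the minimum degree of $\uH$, so that $b_e=b$ for all edges $e$. Define
\[
L(W)\coloneqq\prod_{e\in E(\uH)}N_{a_e,b}(W)^{1/e_\uH}.
\]
By Lemma \ref{lem:holder}, $t(\uH,W)\leq L(W)^{e_\uH}$. We work with step graphons, each given by a finite symmetric matrix $(w_{ij})$ and a probability vector $\pi$ of block sizes. On block $j$ the function $R_d$ takes the value $R_d(j)=(\sum_l\pi_lw_{jl}^d)^{1/d}$. The key step bounds the effect on $L$ of changing the size of a top block.

\begin{lemma}\label{lem:top}
Suppose that all $\pi_j>0$ and that $L=L(W)>0$. Let $i$ maximize $R_b(i)$. Keep $(w_{ij})$ fixed and replace $\pi$ by $\pi^\tau=(1-\tau)\pi+\tau\one_{\{i\}}$. Then
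\[
\frac{d}{d\tau}\Big|_{\tau=0}\log L\leq2\sum_j\pi_jF_\uH(w_{ij}/L),
\]
and the right side is nonnegative.
\end{lemma}

We prove the theorem first.

\begin{proof}[Proof of Theorem \ref{thm:onset}]
Lemma \ref{lem:necessary} gives $r_-(p)\leq r_-^{\mathrm{hub}}(p)$. For the converse fix $r\in(p,r_-^{\mathrm{hub}}(p))$, so that the hub condition holds at $(p,c)$ for every $c\in(p,r]$. Let $g(c)$ be $0$ for $c\leq p$, $I_p(c)$ for $p\leq c\leq r$, and $I_p(r)$ for $c\geq r$. We claim that every graphon satisfies
\begin{equation}\label{eq:claim}
J(W)\coloneqq\int I_p(W)\geq g(L(W)).
\end{equation}
This implies that $(p,r)$ is replica symmetric, since $t(\uH,W)\geq r^{e_\uH}$ forces $L(W)\geq r$.

Both sides of \eqref{eq:claim} are continuous in $L^1$, so we may assume that $W$ is a step graphon. Fix its matrix. It is enough to verify \eqref{eq:claim} for a probability vector $\pi$ that minimizes $J-g(L)$. Discard the blocks of size zero. If $L\leq p$ there is nothing to prove. Otherwise put $c=\min\{L,r\}$, take $i$ and $\pi^\tau$ as in Lemma \ref{lem:top}, and set
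\[
J_i\coloneqq\sum_j\pi_jI_p(w_{ij}),\qquad X\coloneqq\sum_j\pi_jF_\uH(w_{ij}/c).
\]
Since $F_\uH$ is increasing and $c\leq L$, the lemma shows that $X\geq0$ and that the derivative of $\log L$ at $\tau=0$ is at most $2X$. As a function of $\log L$, $g$ has both one-sided derivatives in $[0,cI_p'(c)]$. The vector $\pi^\tau$ is a probability vector for small $\tau<0$, and as $\tau\uparrow0$,
\[
J(\pi^\tau)-J(\pi)=2\tau(J_i-J)+o(\tau),\qquad g(L(\pi^\tau))-g(L(\pi))\geq2\tau\,cI_p'(c)X+o(\tau).
\]
By minimality the first difference is at least the second. Dividing by $2\tau<0$ gives $J_i-J\leq cI_p'(c)X$. On the other hand, averaging the hub condition at $(p,c)$ over $s=w_{ij}$ gives $cI_p'(c)X\leq J_i-I_p(c)$. Hence $J\geq I_p(c)=g(L)$, which proves \eqref{eq:claim}.

For the last assertion of the theorem, note that $p<p_\uH(r)$ implies $p<r$. So $r_-^{\mathrm{hub}}(p)=1$ if and only if $p\geq p_0(\uH)$.
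\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:top}]
Write $S_d=R_d(i)$, and $N_a=N_{a,b}(W)$ for real $a\geq b$. By the choice of $i$,
\begin{equation}\label{eq:order}
0<N_a\leq S_b\leq S_a .
\end{equation}
The right side in the lemma equals $\av{f_{a_e}(S_{a_e}/L)+f_b(S_b/L)}$, and it is nonnegative because $L\leq S_b$.

We first treat one edge. Differentiating $N_a^a=\sum_j\pi_j(\sum_l\pi_lw_{jl}^b)^{a/b}$ gives
\[
\frac{d}{d\tau}\Big|_{\tau=0}\log N_a=f_a(S_b/N_a)+\frac1b\Big(N_a^{-a}\sum_j\pi_jR_b(j)^{a-b}w_{ij}^b-1\Big).
\]
By H\"older's inequality the sum is at most $N_a^{a-b}S_a^b$. Since $f_a-f_b$ is nondecreasing on $[1,\infty)$, \eqref{eq:order} then yields
\[
\frac{d}{d\tau}\Big|_{\tau=0}\log N_a\leq f_a(S_b/N_a)+f_b(S_a/N_a)\leq f_a(S_a/N_a)+f_b(S_b/N_a).
\]
So it remains to prove that
\begin{equation}\label{eq:common}
\av{f_{a_e}(S_{a_e}/N_{a_e})+f_b(S_b/N_{a_e})}-\av{f_{a_e}(S_{a_e}/L)+f_b(S_b/L)}\leq0 .
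\end{equation}

Let $y_a=\log(S_b/N_a)\geq0$ and $y=\av{y_{a_e}}=\log(S_b/L)$. The function $a\mapsto y_a$ is continuous and nonincreasing. The function $a\mapsto ay_a$ is nondecreasing, because $e^{-ay_a}=\sum_j\pi_j(R_b(j)/S_b)^a$ and $R_b(j)\leq S_b$. Choose a real $a_0\in[b,\Delta]$ with $y_{a_0}=y$, and put $\lambda=a_0y\geq by$. Define
\[
\rho_a=(S_a/S_b)^a,\qquad E_a=\int_y^{y_a}e^{az}\,dz,\qquad\widetilde E_a=\int_y^{y_a}e^{bz}\,dz .
\]
Then $\rho_a\geq1$ is nondecreasing in $a$, and the left side of \eqref{eq:common} equals $\langle\rho_{a_e}E_{a_e}+\widetilde E_{a_e}\rangle$. We claim that for all $a\geq b$,
\begin{equation}\label{eq:pivot}
E_a\leq(y_a-y)e^\lambda,\qquad E_a+\widetilde E_a\leq(y_a-y)(e^\lambda+e^{by}).
\end{equation}

Put $\sigma=|y_a-y|$. If $a\leq a_0$, then $y_a\geq y$ and $by_a\leq ay_a\leq\lambda$. Thus
\[
E_a\leq\int_0^\sigma e^{\lambda-bz}dz,\qquad\widetilde E_a=\int_0^\sigma e^{by+bz}dz .
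\]
In these integrals $0\leq bz\leq\lambda-by$, so $e^{\lambda-bz}+e^{by+bz}\leq e^\lambda+e^{by}$ by convexity. If $a\geq a_0$, then $y_a\leq y$ and $ay_a\geq\lambda$. Thus
\[
-E_a\geq\int_0^\sigma e^{\lambda+bz}dz,\qquad-\widetilde E_a=\int_0^\sigma e^{by-bz}dz,
\]
and $e^{\lambda+bz}+e^{by-bz}\geq e^\lambda+e^{by}$ because $\lambda\geq by$. In both cases \eqref{eq:pivot} follows.

Averaging \eqref{eq:pivot} gives $\av{E_{a_e}}\leq0$ and $\langle E_{a_e}+\widetilde E_{a_e}\rangle\leq0$. Also $(\rho_a-\rho_{a_0})E_a\leq0$ for every $a\geq b$. Therefore
\[
\big\langle\rho_{a_e}E_{a_e}+\widetilde E_{a_e}\big\rangle\leq(\rho_{a_0}-1)\av{E_{a_e}}+\big\langle E_{a_e}+\widetilde E_{a_e}\big\rangle\leq0,
\]
which is \eqref{eq:common}.
\end{proof}

\section{Proof of Theorem \ref{thm:stars}}
The competitor has two blocks of equal size. For regular graphs, nearly balanced two-block minimizers arise near the same value of $r$, but only where the hub condition fails \cite{LIKNY}.

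Let $\uH=K_{1,\Delta}$, $m=\Delta-1$, $r=m/(m+1)$, and $K(u)=I_r(ru)$. Here $\Psi_\uH=\psi_\Delta/2$. For $d=\Delta$ the ratio \eqref{eq:ratio} attains its maximum over $[0,1/r]$ at $u=1$, where it equals $1$. So $\psi_\Delta\leq K$ and $\psi_\Delta(u)/K(u)\to1$ as $u\to1$. Hence $\bh_\uH(r)=2/r$. From $K''(1+z)=m/((1+z)(1-mz))$ and $\psi_\Delta''(1+z)=m(1+z)^{m-1}$ we obtain
\begin{equation}\label{eq:taylor}
\begin{aligned}
K(1+z)&=m\Big(\frac{z^2}2+\frac{(m-1)z^3}6+\frac{(m^2-m+1)z^4}{12}\Big)+O(|z|^5),\\
\psi_\Delta(1+z)&=m\Big(\frac{z^2}2+\frac{(m-1)z^3}6+\frac{(m-1)(m-2)z^4}{24}\Big)+O(|z|^5).
\end{aligned}
\end{equation}

Let $\xi=1$ on $[0,1/2]$ and $\xi=-1$ on $(1/2,1]$. For small $\sigma>0$ set $\nu=-(m-1)\sigma^2$ and
\[
Z(x,y)=\mu+\sigma(\xi(x)+\xi(y))+\nu\,\xi(x)\xi(y),\qquad Y(x)=\int Z(x,y)\,dy=\mu+\sigma\xi(x),
\]
where $\mu$ is the solution near $0$ of $\int(1+Y)^\Delta=1$. Equivalently, $-\mu=\int\psi_\Delta(1+Y)$, so that $\mu=-m\sigma^2/2+O(\sigma^4)$. The graphon $W=r(1+Z)$ satisfies $t(\uH,W)=r^\Delta$ and $r-\int W=-r\mu>0$. Up to errors $O(\sigma^5)$,
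\[
\begin{aligned}
\int Z^2&=2\sigma^2+\mu^2+\nu^2,&\qquad\int Z^3&=6(\mu+\nu)\sigma^2,&\qquad\int Z^4&=8\sigma^4,\\
\int Y^2&=\sigma^2+\mu^2,&\int Y^3&=3\mu\sigma^2,&\int Y^4&=\sigma^4 .
\end{aligned}
\]
Substituting these into \eqref{eq:taylor}, we get
\[
\begin{aligned}
\int I_r(W)-\frac2r\Big(r-\int W\Big)&=\int K(1+Z)-2\int\psi_\Delta(1+Y)\\
&=m\sigma^4\Big(-\frac{m^2}8-\frac{(m-1)^2}2+\frac{2(m^2-m+1)}3-\frac{(m-1)(m-2)}{12}\Big)+O(\sigma^5)\\
&=\frac{m^2(14-m)}{24}\,\sigma^4+O(\sigma^5).
\end{aligned}
\]
For $m\geq15$ and small $\sigma$ this is negative. Hence $\bc_\uH(r)<2/r=\bh_\uH(r)$.

For the second assertion let $\uH_1$ consist of $\Delta+1$ disjoint copies of $K_{1,\Delta}$. Let $\uH_2$ be the disjoint union of $K_{\Delta+1}$ and a matching with $\Delta(\Delta+1)/2$ edges. Each has $\Delta+1$ vertices of degree $\Delta$ and $\Delta(\Delta+1)$ vertices of degree one, so $\Psi_{\uH_2}=\psi_\Delta/2$. Since $t(\uH_1,\cdot)=t(K_{1,\Delta},\cdot)^{\Delta+1}$, we have $\bc_{\uH_1}(r)=\bc_{K_{1,\Delta}}(r)<2/r$. Every edge of $\uH_2$ has $a_e=b_e$, so for this graph the integrand in \eqref{eq:crude} is $\Psi_{\uH_2}(U)$. Together with \eqref{eq:PsiK} and Lemma \ref{lem:necessary}, this gives $\bc_{\uH_2}(r)=2/r$. \qed

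\end{document}
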